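\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathrsfs,bm,tikz-cd,enumitem,geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{disc}[thm]{Discussion}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\bm{Z}}
\newcommand{\bH}{\bm{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\uu}{[u^{\pm1}]}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Coh}{\mathsf{Coh}}
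\DeclareMathOperator{\Perf}{\mathsf{Perf}}
\DeclareMathOperator{\Sing}{\mathsf{Sing}}
\DeclareMathOperator{\QCoh}{\mathsf{QCoh}}
\DeclareMathOperator{\IndCoh}{\mathsf{IndCoh}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\title{A short proof of the microlocal Feigin--Tsygan--Preygel theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schefers computed the periodic cyclic homology of ind-coherent sheaves with prescribed singular support on a derived global complete intersection in terms of vanishing cycles. We deduce his theorem, in its sheaf-theoretic form, from the classical Feigin--Tsygan theorem, using resolution of singularities and a deformation to the normal cone. Neither the Hochschild homology of matrix factorizations nor the twisted de Rham complex is needed. The equivalence is obtained over $\C[u^{\pm1}]$, without the two auxiliary variables of the original statement.
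\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Periodic cyclic homology recovers the topology of a complex scheme from its categories of sheaves. Perfect complexes give $2$-periodic cohomology, by Feigin and Tsygan \cite{FT}. Coherent complexes give $2$-periodic Borel--Moore homology, by Preygel \cite{Pre}. On a derived complete intersection $\Z$, the singular support of Arinkin and Gaitsgory \cite{AG} places these two categories in a family indexed by the closed conic subsets of $T^*[-1]\Z$. Schefers \cite{Sch} showed that one perverse sheaf on $T^*[-1]\Z$ computes the periodic cyclic homology of the whole family. The purpose of this paper is to give a short proof of that theorem.

\subsection{Background}
Let $X$ be a smooth complex variety of dimension $m$, let $V=\C^n$, and let $\Z$ be the derived zero fiber of an arbitrary map $f=(f_1,\dots,f_n):X\to V$. Write $Z$ for its underlying closed set. Put
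\[
Y=X\times V^\vee,\qquad w=p_1f_1+\dots+p_nf_n:Y\to\A^1,
\]
where the $p_i$ are the coordinates on $V^\vee$. The critical locus of $w$ is $T^*[-1]\Z$. A subset of $Y$ is \emph{conic} if it is stable under scaling in $V^\vee$. For a conic Zariski open $U\subset Y$, set
\[
\sC(U)=\Coh(\Z)/\{M:\text{the singular support of $M$ does not meet $U$}\}.
\]
These are the compact objects in the sections over $U$ of the sheaf of categories $\underline{\IndCoh}(\Z)$ of \cite{Sch}. The sheaf $\underline{\HP}(\IndCoh(\Z))$ is the sheafification of $U\mapsto\HP(\sC(U))$.

Let $\varphi_w$ be the vanishing cycles of the constant sheaf $\C_Y$, normalized as in \S\ref{sec:top}. The canonical perverse sheaf on $T^*[-1]\Z$ is
\[
\varphi_{T^*[-1]\Z}=\varphi_w[m+n],
\]
see \cite{Kin,Sch22}. This is the description used in \cite{Sch}, and we take it as the definition. For a closed conic $\Lambda\subset V^\vee$, Nadler's \emph{microlocal homology} is $H^\Lambda_\bullet(f)=\Gamma_\Lambda(V^\vee,\mu_0f_*\C_X)[m]$, where $\mu_0$ is microlocalization at $0\in V$.

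\subsection{Main results}
Let $u$ be the periodicity variable of $\HP$, of cohomological degree $2$.

\begin{mainthm}\label{main1}
For every closed conic $\Lambda\subset T^*[-1]\Z$,
\[
\HP(\IndCoh_\Lambda(\Z))[m+n]\simeq\Gamma_\Lambda(\varphi_{T^*[-1]\Z})\uu .
\]
If $f$ is proper, $\Lambda\subset V^\vee$ is closed and conic, and $\widetilde\Lambda=(Z\times\Lambda)\cap T^*[-1]\Z$, then
\[
\HP(\IndCoh_{\widetilde\Lambda}(\Z))\simeq H_\bullet^\Lambda(f)\uu[m].
\]
\end{mainthm}

This follows by taking sections with support in the next statement.

\begin{mainthm}\label{main2}
Let $\tau$ be the map from the analytic topology of $T^*[-1]\Z$ to its conic Zariski topology. The presheaf $U\mapsto\HP(\sC(U))$ is already a sheaf, and
\[
\underline{\HP}(\IndCoh(\Z))[m+n]\simeq\tau_*\varphi_{T^*[-1]\Z}\uu
\]
as sheaves of $\C\uu$-modules.
\end{mainthm}

\begin{disc}
In \cite{Sch} both theorems are stated over $\LL=\C(\!(\xi)\!)[\beta^{\pm1}]$, where $\beta$ has degree $2$ and $u=\xi\beta$. It is suggested there that these extra variables should be avoidable. The statements over $\LL$ follow from ours by extension of scalars. We check in \S\ref{ssec:periodize} that this agrees with adjoining $\beta^{\pm1}$ and completing in $u$.
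\end{disc}

\subsection{Methods}
The proof in \cite{Sch} develops a relative theory of matrix factorizations and identifies $\IndCoh(\Z)$ with graded matrix factorizations of $w$. It compares graded and $2$-periodic Hochschild invariants by formal group actions and shearing. Following Efimov \cite{Efi}, it then quotes a Hochschild--Kostant--Rosenberg theorem for matrix factorizations to reach a formal twisted de Rham complex, and a sheaf version of the Sabbah--Saito theorem to reach $\varphi_w$.

We write down the comparison map directly. A coherent complex on $\Z$, pushed to $X$ and pulled back to $U$, is a perfect complex supported on $\{w=0\}$. The Feigin--Tsygan theorem therefore gives a map
\[
\HP(\Coh(\Z))\to\Gamma_{\{w=0\}}(U,\C)\uu\to\Gamma(U,\varphi_w)\uu .
\]
The main point is that this map factors naturally through $\HP(\sC(U))$. A complex whose singular support misses $U$ becomes perfect on the hypersurface $\{w=0\}\subset U$. Perfect complexes on the hypersurface extend over the deformation to the normal cone $\{w=xt\}$. On that space the vanishing cohomology of $x$ is zero, for an elementary reason (Lemma~\ref{lem:vanish}).

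By Mayer--Vietoris, the map need only be tested on two kinds of open set. For $U=Y$ the statement is d\'evissage, of which we give a short proof. For $U\subset\{p_i\ne0\}$ it concerns the singularity category of a single hypersurface, and follows from d\'evissage and the same vanishing lemma. Thus the Feigin--Tsygan theorem is an input to our argument, while Preygel's theorem for $\Z$ is a consequence.

Apart from \cite{Sch}, the closest earlier work is that of Blanc--Robalo--To\"en--Vezzosi \cite{BRTV} and Pippi \cite{Pip}. They compute $\ell$-adic realizations of singularity categories from the sequence $\Perf\to\Coh\to\Sing$, and Pippi treats complete intersections by reducing to a hypersurface. We borrow both ideas. Further credits appear at the start of each section.

\subsection{Structure of the paper}
Section~\ref{sec:conv} lists the results that we quote. Section~\ref{sec:dev} proves d\'evissage, and Section~\ref{sec:top} contains three topological lemmas. Section~\ref{sec:hyp} constructs the comparison map for hypersurfaces, and Section~\ref{sec:red} relates $\sC(U)$ to hypersurfaces. The main theorems are proved in Section~\ref{sec:main}.

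\section{Conventions and notation}\label{sec:conv}

Schemes are derived, separated and of finite type over $\C$, with bounded structure sheaf. Fibers and functors are derived. Small categories are stable, $\C$-linear and idempotent complete, and so are their quotients. ``Generate'' means generate as a thick subcategory. The periodic cyclic homology of a compactly generated category is that of its compact objects. We put $\Sing(T)=\Coh(T)/\Perf(T)$, and write $\Coh(T)_S$ and $\Perf(T)_S$ for the complexes supported on a closed subset $S$.

For a space $T$, or a scheme with its analytic topology, put $B(T)=\Gamma(T,\C)\uu$. We write $B(T,T')$ for relative cochains and $B_S(T)=B(T,T\setminus S)$.

\subsection{Periodic cyclic homology}
We use three properties of $\HP$.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} \emph{Localization} \cite{Kel}. It takes a quotient sequence $\mathscr A\to\mathscr B\to\mathscr B/\mathscr A$ to a fiber sequence.
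\item\label{H2} \emph{Homotopy invariance} \cite{Goo,Get}. If a dg algebra $A=\bigoplus_{j\ge0}A_j$ has an additional grading by weights, then $\HP(A_0)\simeq\HP(A)$. Indeed, the weight operator is null-homotopic on the periodic complex by the Cartan homotopy formula, and is invertible on the summand of positive weight.
\item\label{H3} \emph{The Feigin--Tsygan theorem} \cite{FT,Wei}. There is an equivalence $\HP(\Perf(T))\simeq B(T)$ of contravariant functors of the scheme $T$.
\end{enumerate}
To be specific about naturality in \ref{H3}: on smooth affine schemes the equivalence is the Hochschild--Kostant--Rosenberg map followed by Grothendieck's comparison. It extends to all $T$ because both sides ignore derived structure \cite{Goo} and satisfy cdh descent \cite{CHSW}. We need no compatibility with products or pushforwards. By localization, \ref{H3} gives a natural identification $\HP(\Perf(T)_S)=B_S(T)$, which we use without comment.

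\subsection{Coherent and perfect complexes}
The following facts are standard; see \cite{TT} and \cite[\S4]{Gai}.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} For closed $S'\subset S$ we have $\Coh(T)_S/\Coh(T)_{S'}=\Coh(T\setminus S')_{S\setminus S'}$. For affine $T$, the category $\Coh(T)_S$ is unchanged by completing $\OO(T)$ along $S$. Both statements also hold for $\Perf$.
\item\label{C2} The category $\Coh(T)_S$ is generated by coherent sheaves on $S_\red$, and $\Coh(T\times\A^r)$ is generated by pullbacks from $T$. If $T$ is quasi-affine, $\Perf(T)$ is generated by $\OO_T$, and $\Perf(T)_{\{x=0\}}$ by the cone of $x:\OO_T\to\OO_T$.
\end{enumerate}

\subsection{Singular support}
We use the following parts of the formalism of \cite[\S\S3--5, 9]{AG}.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The category $\IndCoh(\Z)$ is a module over $\QCoh(Y/\Gm)$, compatibly with restriction to open subsets of $X$. If $\Lambda$ is closed and conic in $U$, then
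\[
\IndCoh(\Z)\otimes_{\QCoh(Y/\Gm)}\QCoh(U/\Gm)_\Lambda
\]
is the ind-completion of the kernel of $\sC(U)\to\sC(U\setminus\Lambda)$. For $U=Y$ it is $\IndCoh_\Lambda(\Z)$.
\item\label{S2} Let $X=\Spec R$. Then $\Ext^*_{\Z}(M,M')$ is a module over the ring $R[\chi_1,\dots,\chi_n]$ of cohomology operators, with $\chi_i$ of degree $2$. For homogeneous $h\in R[p_1,\dots,p_n]$, the graded morphisms from $M$ to $M'$ in $\sC(\{h\neq0\})$ are $\Ext^*_{\Z}(M,M')[h(\chi)^{-1}]$.
\item\label{S3} A coherent complex is perfect if and only if its singular support lies in the zero section. In particular, for an affine hypersurface with cohomology operator $\eta$, morphisms in $\Sing$ are obtained by inverting $\eta$.
\end{enumerate}
The kernel in \ref{S1} does not change when $U$ is shrunk around $\Lambda$. By \ref{H1}, the presheaf $\HP(\sC(-))$ therefore satisfies Mayer--Vietoris.

\section{D\'evissage}\label{sec:dev}

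D\'evissage for $\HP$ was proved by Brown and Walker \cite{BW} for classical complete intersections, using matrix factorizations. Khan \cite{Kha} deduced it in general from Preygel's theorem. The proof below uses only \ref{H1}, \ref{H2} and resolution of singularities. Its local step follows the completion and grading argument of Tabuada and Van den Bergh \cite{TV} for smooth subvarieties.

\begin{lem}\label{lem:cone}
Let $K$ be the Koszul algebra of a sequence of homogeneous polynomials in $\C[x_1,\dots,x_c]$ that vanish at the origin. The sequence may be empty or contain zeros. Let $S$ be an affine scheme, and let $\mathscr T\subset\Coh(S\times\Spec K)$ be generated by $\OO_{S\times0}$. Then the pushforward $\Perf(S)\to\mathscr T$ induces an equivalence on $\HP$.
\end{lem}

\begin{proof}
The algebra $K$ has a weight grading in which all generators have positive weight. So its reduced bar coalgebra is $\bigoplus_{j\geq0}Q_j$ with $Q_0=\C$, and the derived endomorphism algebra of the $K$-module $\C$ is $\prod_jQ_j^*$. Each $\Tor_i^K(\C,\C)$ is finite dimensional. Hence the subalgebra $A=\bigoplus_jQ_j^*$ is quasi-isomorphic to the product, and the derived endomorphism algebra of $\OO_{S\times0}$ is $\OO(S)\otimes A$. The functor in question is induction from the weight zero part $\OO(S)$, so \ref{H2} applies.
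\end{proof}

\begin{prop}\label{prop:dev}
Pushforward induces an equivalence $\HP(\Coh(\Z))\to\HP(\Perf(X)_Z)$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to normal crossings.} We may assume that $X$ is connected. If $f=0$, we skip this step. Otherwise Hironaka's theorem \cite{Hir} gives a proper birational map $\pi:X'\to X$, with $X'$ smooth and $\pi_*\OO_{X'}=\OO_X$, such that the $f_i\circ\pi$ generate the ideal of a divisor with simple normal crossings support.

Let $\Z'=\Z\times_XX'$. Both $\pi$ and its base change $\Z'\to\Z$ are proper and of finite Tor dimension, so pullback and pushforward along them preserve $\Coh$ and $\Perf$. By base change and the projection formula, these functors satisfy $\pi_*\pi^*\simeq\id$ and commute with the pushforwards along $\Z\to X$ and $\Z'\to X'$. On cohomology groups, the map for $\Z$ is thus a retract of the map for $\Z'$. We may therefore replace $X$ by $X'$.

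\emph{Step 2: reduction to a cone.} For closed $S\subset Z$, let $\delta(X,S)$ be the cofiber of $\HP(\Coh(\Z)_S)\to\HP(\Perf(X)_S)$. We prove $\delta(X,S)=0$ by Noetherian induction on $S$. For open $X^\circ\subset X$, \ref{C1} and \ref{H1} give a fiber sequence
\[
\delta(X,S\setminus X^\circ)\to\delta(X,S)\to\delta(X^\circ,S\cap X^\circ),
\]
so we may replace $X$ by any open set that meets $S$.

Shrink $X$ around a generic point of $S$. We can then assume that $X$ is affine, that $S$ is smooth and cut out by functions $x_1,\dots,x_c$ with independent differentials, and that $(f_1,\dots,f_n)=(\mu)$, where $\mu$ is zero or a nonconstant monomial in the $x_i$. After shrinking again and applying an element of $\mathrm{GL}_n(\OO(X))$, which does not change $\Z$, we have $f=(\mu,0,\dots,0)$.

Since $S$ is smooth and affine, the completion of $\OO(X)$ along $S$ is $\OO(S)[[x_1,\dots,x_c]]$. By \ref{C1} we may thus assume that
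\begin{equation}\label{eq:model}
X=S\times\A^c,\qquad \Z=S\times\Spec K,
\end{equation}
where $K$ is the Koszul algebra of $(\mu,0,\dots,0)$.

\emph{Step 3.} By \ref{C2} and the smoothness of $S$, both $\Coh(\Z)_S$ and $\Perf(X)_S=\Coh(X)_S$ are generated by $\OO_S$. Lemma~\ref{lem:cone} shows that the first map and the composite in
\[
\HP(\Perf(S))\to\HP(\Coh(\Z)_S)\to\HP(\Perf(X)_S)
\]
are equivalences. Hence so is the second map.
\end{proof}

\section{Vanishing cycles}\label{sec:top}

This section is purely topological. Lemma~\ref{lem:dimred} is the dimensional reduction isomorphism of \cite[Appendix A]{Dav}. Lemma~\ref{lem:vanish} is a contraction argument of the kind used in hyperbolic localization \cite{Bra}.

Let $g$ be a function on a possibly singular scheme $T$, with zero set $T_0$. Put
\[
\varphi_g=(\Gamma_{\{\re g\ge0\}}\C_T)|_{T_0},\qquad \Psi(T,g)=\Gamma(T_0,\varphi_g)\uu .
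\]
For smooth $T$, the complex $\varphi_g$ is the usual sheaf of vanishing cycles, in the normalization that preserves perversity, and it is supported on the critical locus \cite[\S8.6 and Exercise VIII.13]{KS}. In general
\[
\Psi(T,g)=\colim_N B(N,N\cap\{\re g<0\}),
\]
where $N$ runs over the open neighborhoods of $T_0$. So $\Psi$ is contravariant for maps over $\A^1$, and enlarging supports gives natural maps $B_{T_0}(T)\to\Psi(T,g)\to B(T_0)$.

We use the \emph{contraction lemma} \cite[Proposition 3.7.5]{KS}: if a bounded below complex of sheaves on a vector bundle is equivariant for scaling by $\mathbb R_{>0}$, then restriction to the zero section is an equivalence on global sections.

\begin{lem}\label{lem:dimred}
The composite $B_Z(X)\to B_{\{w=0\}}(Y)\to\Psi(Y,w)$ is an equivalence.
\end{lem}

\begin{proof}
The complexes $\Gamma_{\{\re w\geq0\}}\C_Y$ and $\varphi_w$ on $Y$ are equivariant for scaling and agree on $X\times0$. By the contraction lemma, $\Psi(Y,w)=B(Y,\{\re w<0\})$. The projections $Y\to X$ and $\{\re w<0\}\to X\setminus Z$ are homotopy equivalences, the second being a bundle of open half-spaces.
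\end{proof}

Let $s$ be the coordinate on $\Gm$, and let $\gamma$ denote the composite
\[
\gamma:B_{T_0}(T)\to B_{T_0\times\Gm}(T\times\Gm)\to\Psi(T\times\Gm,sg).
\]

\begin{lem}\label{lem:circle}
The cofiber of $\gamma$ is $B(T_0)[-1]$, naturally in $(T,g)$.
\end{lem}

\begin{proof}
The condition $\re(sg)\geq0$ does not involve $|s|$, so we may replace $\Gm$ by the unit circle. By compactness, the sets $N\times S^1$ are cofinal among neighborhoods of $T_0\times S^1$. Thus $\gamma$ is the colimit of the pullbacks along the maps of pairs
\[
(N\times S^1,\{\re(sg)<0\})\to(N,N\setminus T_0).
\]
On the second members this map is a bundle of open arcs, hence a homotopy equivalence. So the cofiber of $\gamma$ is that of $B(T_0)\to B(T_0\times S^1)$.
\end{proof}

\subsection{The deformation space}
Let $g$ be a function on a smooth scheme $P$, with derived zero fiber $\bH$ and zero set $H$. The deformation to the normal cone is
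\[
D=\{(y,x,t)\in P\times\A^2: g(y)=xt\},
\]
the base change along $g$ of the multiplication map $\A^2\to\A^1$. We always equip $D$ and its subschemes with the function $x$. By base change from $\A^2$, we have the derived fibers
\[
\{x=0\}=\bH\times\A^1_t,\qquad D_0:=\{t=0\}=\bH\times\A^1_x,\qquad\{t=1\}=P,
\]
and $x$ restricts to $g$ on the last of these. Rescaling $x$ by $s$ shows that
\begin{equation}\label{eq:rescale}
\text{the deformation space of $(P\times\Gm,sg)$ is $(D\times\Gm,sx)$,}
\end{equation}
compatibly with the three fibers above.

\begin{lem}\label{lem:vanish}
We have $\Psi(D,x)=0$.
\end{lem}

\begin{proof}
The action $r\cdot(y,x,t)=(y,r^{-1}x,rt)$ of $\mathbb R_{>0}$ on $D$ preserves $\{\re x\geq0\}$. So $\varphi_x$ is equivariant for scaling on the line bundle $H\times\A^1_t$. By the contraction lemma, it suffices to show that its stalk at each point $(y_0,0,0)$ vanishes.

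This point has a basis of neighborhoods $\{y\in\Delta,\ |x|<\varepsilon,\ |t|<\varepsilon\}$, where $\Delta\subset P$ is a ball around $y_0$ on which $|g|<\varepsilon^2$. Eliminating $t$ identifies the part of such a neighborhood where $\re x<0$ with
\[
\{(y,x): y\in\Delta,\ \ |g(y)|/\varepsilon<|x|<\varepsilon,\ \ \re x<0\}.
\]
This is homeomorphic to the product of $\Delta$ and a half-annulus. It is contractible, so the stalk vanishes.
\end{proof}

\section{Periodic cyclic homology of singularity categories}\label{sec:hyp}

We keep the notation $P$, $g$, $\bH$, $D$. Proposition~\ref{prop:hyp} below is an analogue of the computations of \cite{BRTV,Pip}, and of those of \cite{BD,PT} in topological K-theory. On $K_0$, a Chern character with values in vanishing cohomology has been constructed by Shoemaker \cite{Sho}, also by enlarging supports. As in \cite{BFM}, the role of $D$ is to turn a pushforward into a pullback, to which \ref{H3} applies.

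\begin{con}\label{con:c}
Let $\kappa:\Perf(\bH)\to\Perf(D)_{\{x=0\}}$ be pullback to $\bH\times\A^1_t=\{x=0\}$ followed by pushforward to $D$. By base change, the restriction of $\kappa(M)$ to $\{t=1\}$ is the pushforward of $M$ along $i:\bH\to P$. We obtain a commutative diagram
\begin{equation}\label{eq:c}
\begin{tikzcd}
\HP(\Perf(\bH))\ar[r,"\kappa"]\ar[d]&B_{\{x=0\}}(D)\ar[r]\ar[d,"t=1"]&\Psi(D,x)\ar[d,"t=1"]\\
\HP(\Coh(\bH))\ar[r,"i_*"]&B_H(P)\ar[r]&\Psi(P,g).
\end{tikzcd}
\end{equation}
Its upper right corner is zero by Lemma~\ref{lem:vanish}. Taking cofibers of the outer columns therefore gives a map
\[
c_{P,g}:\HP(\Sing(\bH))\to\Psi(P,g),
\]
whose restriction to $\HP(\Coh(\bH))$ is the bottom row. The diagram is functorial for restriction to open subsets of $P$, so $c$ is a map of presheaves on $P$.
\end{con}

The derived zero fiber of $sg$ on $P\times\Gm$ is $\bH\times\Gm$. Let $q$ denote its projection to $\bH$.

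\begin{prop}\label{prop:hyp}
If $P$ is affine, the following composite is an equivalence:
\[
\HP(\Sing(\bH))\xrightarrow{q^*}\HP(\Sing(\bH\times\Gm))\xrightarrow{c}\Psi(P\times\Gm,sg).
\]
\end{prop}

\begin{proof}
By \eqref{eq:rescale}, pullback along the projections maps the left square of \eqref{eq:c} for $(P,g)$ to the same square for $(P\times\Gm,sg)$. So the composite is the map between the cofibers of the outer columns of
\[
\begin{tikzcd}
\HP(\Perf(\bH))\ar[r,"\kappa"]\ar[d]&B_{\{x=0\}}(D)\ar[r,"\gamma"]\ar[d]&\Psi(D\times\Gm,sx)=0\ar[d]\\
\HP(\Coh(\bH))\ar[r,"i_*"]&B_H(P)\ar[r,"\gamma"]&\Psi(P\times\Gm,sg).
\end{tikzcd}
\]
The right square is cocartesian by Lemma~\ref{lem:circle}, since $B(H\times\A^1_t)=B(H)$. The map $i_*$ is an equivalence by Proposition~\ref{prop:dev}. It remains to show that $\kappa$ is an equivalence, and for this we restrict to $t=0$:
\[
\HP(\Perf(\bH))\xrightarrow{\kappa}B_{\{x=0\}}(D)\xrightarrow{\rho}B_{\{x=0\}}(D_0).
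\]
By base change, $\rho\kappa$ is induced by pushforward along the zero section of $D_0=\bH\times\A^1_x$. It is an equivalence by \ref{C2} and Lemma~\ref{lem:cone} with $K=\C[x]$.

Finally, $\Psi(D_0\times\Gm,sx)=0$, because after rescaling $x$ the function is the projection to a factor $\A^1$. So $\gamma$ has zero target for both $D$ and $D_0$. Lemma~\ref{lem:circle} then identifies $\rho$ with the restriction $B(H\times\A^1_t)[-2]\to B(H)[-2]$, which is an equivalence.
\end{proof}

\section{Singular support and hypersurfaces}\label{sec:red}

The functor studied here is due to Orlov \cite{Orl}. Versions of Proposition~\ref{prop:red} appear in \cite{Isi,Shi,BuW,Tod,Sch}. We need the equivalence only on affine charts, where it can be read off from the complexes of Avramov and Buchweitz \cite{AB}.

Let $U\subset Y$ be a conic open set, and let $P$ be either $U$ or the slice $U\cap\{p_1=1\}$. Let $\bH_P$ be the derived zero fiber of $w|_P$. We have Koszul presentations $\OO_{\Z}=\OO_X[\epsilon_1,\dots,\epsilon_n]$ with $d\epsilon_i=f_i$, and $\OO_{\bH_P}=\OO_P[\epsilon]$ with $d\epsilon=w$. The substitution $\epsilon\mapsto\sum p_i\epsilon_i$ defines a closed embedding $j:\Z\times_XP\to\bH_P$. Put
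\[
\Phi_P=j_*\pr^*:\Coh(\Z)\to\Coh(\bH_P).
\]

\begin{prop}\label{prop:red}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The functor $\Phi_P$ induces a functor $\sC(U)\to\Sing(\bH_P)$, naturally in $U$.
\item Suppose that $X$ is affine, $U=\{h\neq0\}$ with $h$ homogeneous and divisible by $p_1$, and $P=U\cap\{p_1=1\}$. Then this functor is an equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) asserts that $\Phi_P(M)$ is perfect whenever $M$ vanishes in $\sC(U)$, which is a local question. So in both parts we may assume that $X=\Spec R$, that $U=\{h\ne0\}$ with $h$ homogeneous of degree $e$, and that $P=\Spec R'$.

We first compute $\Phi=\Phi_P$ on morphisms. Let $K=R[\epsilon_1,\dots,\epsilon_n]$. Since $R$ is regular, truncating a free resolution represents any object of $\Coh(\Z)$ by a dg $K$-module that is a bounded complex of finite projective $R$-modules. Let $M$ and $M'$ be of this form. The bimodule $K$ has the divided power resolution $(K\otimes_RK)\langle y_1,\dots,y_n\rangle$, where $dy_i=\epsilon_i\otimes1-1\otimes\epsilon_i$. Using it, and its analogue $(R'[\epsilon]\otimes_{R'}R'[\epsilon])\langle y\rangle$, we get
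\begin{align*}
\mathrm{R}\!\Hom_{\Z}(M,M')&=\big(\Hom_R(M,M')\otimes_RR[\chi_1,\dots,\chi_n],\ [d+\textstyle\sum\chi_i\epsilon_i,-]\big),\\
\mathrm{R}\!\Hom_{\bH_P}(\Phi M,\Phi M')&=\big(\Hom_R(M,M')\otimes_RR'[\eta],\ [d+\eta\textstyle\sum p_i\epsilon_i,-]\big).
\end{align*}
Here the cohomology operators $\chi_i$ and $\eta$ are dual to $y_i$ and $y$. The substitution $\epsilon\mapsto\sum p_i\epsilon_i$ extends to the resolutions by $y\mapsto\sum p_iy_i$. Dually, $\Phi$ acts on morphisms through the ring map
\[
\theta:R[\chi_1,\dots,\chi_n]\to R'[\eta],\qquad\chi_i\mapsto p_i\eta .
\]

(a) If $M$ vanishes in $\sC(U)$, then a power of $h(\chi)$ kills $\id_M$ by \ref{S2}. So a power of $\theta(h(\chi))=h(p)\eta^e$ kills $\id_{\Phi M}$. As $h(p)$ is a unit of $R'$, the complex $\Phi M$ is perfect by \ref{S3}.

(b) In this case $\theta$ induces an isomorphism $R[\chi][h(\chi)^{-1}]\to R'[\eta^{\pm1}]$, with inverse $\eta\mapsto\chi_1$ and $p_i\mapsto\chi_i/\chi_1$. By \ref{S2} and \ref{S3}, the functor is fully faithful.

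It remains to see that its image generates. Let $S=Z\times_XP$. On $P$ we have $w=f_1+\sum_{i>1}p_if_i$ and $\partial w/\partial p_i=f_i$ for $i>1$, so $\bH_P\setminus S$ is smooth. It is also quasi-affine, so its structure sheaf generates its coherent complexes. By \ref{C1}, the category $\Coh(\bH_P)_S$ therefore generates $\Sing(\bH_P)$. Now $S_\red$ is open in $Z_\red\times\A^{n-1}$. By \ref{C1} and \ref{C2}, the category $\Coh(\bH_P)_S$ is generated by the sheaves on $S_\red$ pulled back from $Z_\red$, and these lie in the image of $\Phi$.
\end{proof}

\section{The main theorem and applications}\label{sec:main}

Proposition~\ref{prop:red}(a) and Construction~\ref{con:c} give a map of presheaves on the conic open subsets of $Y$:
\[
\sigma_U:\HP(\sC(U))\xrightarrow{\Phi_U}\HP(\Sing(\bH_U))\xrightarrow{c_{U,w}}\Psi(U,w)=\Gamma(U,\varphi_w)\uu .
\]

\begin{thm}\label{thm:main}
The map $\sigma_U$ is an equivalence for every conic open $U\subset Y$.
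\end{thm}

\begin{proof}
Call $U$ \emph{basic} if $U=\{h\neq0\}\subset X'\times V^\vee$, where $X'\subset X$ is an affine open, and either $h=1$ or $h$ is homogeneous and divisible by some $p_i$. Basic open sets are stable under intersection, and every conic open set is a finite union of them. Both presheaves satisfy Mayer--Vietoris. By induction on the size of a cover we may assume that $U$ is basic, and then that $X'=X$.

Suppose that $h=1$, so that $U=Y$ and $\sC(U)=\Coh(\Z)$. By base change, $\Phi_Y$ followed by pushforward to $Y$ is the same as pushforward to $X$ followed by pullback to $Y$. Hence $\sigma_Y$ is the composite
\[
\HP(\Coh(\Z))\to B_Z(X)\to B_{\{w=0\}}(Y)\to\Psi(Y,w).
\]
This is an equivalence by Proposition~\ref{prop:dev} and Lemma~\ref{lem:dimred}.

Suppose instead that some $p_i$, say $p_1$, divides $h$. Let $P=U\cap\{p_1=1\}$ and $g=w|_P$. Scaling in $V^\vee$ identifies $(P\times\Gm,sg)$ with $(U,w)$, and $q^*\Phi_P$ with $\Phi_U$. Hence $\sigma_U=(c\circ q^*)\circ\Phi_P$. This is an equivalence by Propositions~\ref{prop:hyp} and~\ref{prop:red}(b).
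\end{proof}

Both sides of Theorem~\ref{thm:main} depend only on $U\cap T^*[-1]\Z$, and the right side is the sheaf $\tau_*\varphi_w\uu$. Shifting by $m+n$ proves Main Theorem~\ref{main2}.

\subsection{Microlocal homology}
Take the fiber of the restriction from $Y$ to $Y\setminus\Lambda$ in Theorem~\ref{thm:main}. By \ref{S1} and \ref{H1}, we obtain
\[
\HP(\IndCoh_\Lambda(\Z))\simeq\Gamma_\Lambda(\varphi_w)\uu,
\]
which is the first part of Main Theorem~\ref{main1}. The shift $[2m]$ is trivial on $\C\uu$-modules, so the second part follows by applying $\Gamma_\Lambda$ to the next lemma. The lemma is a form of the main result of \cite{Sch22}, and we include a proof.

\begin{lem}
If $f$ is proper, the pushforward of $\varphi_w$ to $V^\vee$ is $\mu_0f_*\C_X$.
\end{lem}

\begin{proof}
Let $F=f_*\C_X$. Since $\varphi_w$ is supported on $Z\times V^\vee$, proper base change identifies its pushforward with
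\[
G=(\Gamma_{\{\re\langle p,v\rangle\geq0\}}\pr_V^*F)|_{0\times V^\vee}.
\]
For open $O\subset V^\vee$, let $O^\circ=\{v:\re\langle p,v\rangle\geq0\text{ for all }p\in O\}$. The presheaf $O\mapsto(\Gamma_{O^\circ}F)_0$ maps naturally to $\mu_0F$, and this map is an equivalence on stalks by \cite[Theorem 4.3.2]{KS}. The same presheaf maps to $G$ by pullback. For balls $O\subset V^\vee$ and $0\in\Delta\subset V$, the open set $\{\re\langle p,v\rangle<0\}\subset\Delta\times O$ projects onto $\Delta\setminus O^\circ$ with convex fibers. So the map to $G$ is an equivalence on stalks as well.
\end{proof}

\begin{rem}
Properness of $f$ is also the hypothesis under which \cite{Sch} passes from $\varphi_w$ to $H^\Lambda_\bullet(f)$. Compactness of $Z$ alone does not suffice: the inclusion $\Gm\to\A^1$ has empty zero fiber, but $H^{\{0\}}_\bullet(f)\neq0$.
\end{rem}

\subsection{The completed \texorpdfstring{$2$}{2}-periodization}\label{ssec:periodize}
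In \cite{Sch}, the complex $\HP(\mathscr A)[\beta^{\pm1}]$ of a category $\mathscr A$ is regarded as a module over $\LL=\C(\!(\xi)\!)[\beta^{\pm1}]$. This can mean either side of the natural map
\begin{equation}\label{eq:complete}
\HP(\mathscr A)\otimes_{\C\uu}\LL\to(\HH(\mathscr A)[\beta^{\pm1}])^{tS^1}.
\end{equation}
For the left side, the two main theorems of \cite{Sch} are ours tensored with $\LL$. The following lemma gives them for the right side too.

\begin{lem}
The map \eqref{eq:complete} is an equivalence for all the categories $\sC(U)$ and $\IndCoh_\Lambda(\Z)$.
\end{lem}

\begin{proof}
Let $E(\mathscr A)$ be its cofiber. The functor $E$ satisfies \ref{H1} and \ref{H2}, for the same reasons as $\HP$. It vanishes on $\Perf(S)$ for smooth affine $S$, by the Hochschild--Kostant--Rosenberg theorem and the finite dimensionality of de Rham cohomology. By Mayer--Vietoris and localization, $E(\Perf(X)_Z)=0$. Section~\ref{sec:dev} used no properties of $\HP$ other than \ref{H1} and \ref{H2}, so $E(\Coh(\Z))=0$.

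Next we show that $E(\Perf(\Z))=0$. Steps 1 and 2 of Proposition~\ref{prop:dev} reduce this to the vanishing of $E(\Perf(\Z)_S)$ in the model \eqref{eq:model}. For $I\subset\{1,\dots,c\}$, let $\Z_I\subset\Z$ be the open set where $x_i\neq0$ for all $i\in I$. Give these $x_i$ weight $0$ and the other $x_i$ weight $1$. Unless $\Z_I$ is empty, this extends to a weight grading of its Koszul algebra in which the odd generators have positive weight. The weight zero part is then smooth, so $E(\Perf(\Z_I))=0$ by \ref{H2}. Since $\Z_\emptyset=\Z$ and the other $\Z_I$ cover $\Z\setminus S$, Mayer--Vietoris and localization give the required vanishing.

These conclusions hold for every derived zero fiber, so $E$ also vanishes on singularity categories of hypersurfaces. By Proposition~\ref{prop:red}(b), it vanishes on $\sC(U)$ for all basic $U$. The lemma follows from \ref{S1}.
\end{proof}

\end{document}
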